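\documentclass[12pt]{amsart}
\usepackage[all,cmtip]{xy}
\usepackage{enumitem}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\fB}{\mathfrak B}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fN}{\mathfrak N}
\newcommand{\bA}{\mathbb A}
\newcommand{\bC}{\mathbb C}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\vir}{\mathrm{vir}}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\Spec}{Spec}

\newtheorem{theorem}{Theorem}[subsection]
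\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Model independence in intrinsic mirror symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Gross--Siebert mirror of a degenerating family of Calabi--Yau manifolds is defined by counting punctured curves in a normal crossings model of the family. We prove, in every dimension, that its structure constants do not depend on the model. The same holds for log Calabi--Yau pairs whose boundary is the support of an effective nef divisor, and a threefold example shows that this hypothesis cannot be dropped.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}

Gross and Siebert \cite{GS} construct a mirror to a maximal degeneration of Calabi--Yau manifolds, or to a log Calabi--Yau variety, by writing down its coordinate ring. Their construction begins with the choice of a normal crossings model. Does the mirror depend on that choice? We show that for degenerations it does not (Corollary~\ref{cor:deg}). This is a special case of Theorem~\ref{thm:main}, which also covers open varieties.

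Let $S$ be a point, or a smooth affine curve with a marked point $s_0$. A \emph{log Calabi--Yau pair} consists of a smooth variety $X$, projective with connected fibres over $S$, a simple normal crossings divisor $D=\sum D_j$, and a $\bQ$-divisor $\Delta=\sum a_jD_j$ such that
\[
a_j\geq 0,\qquad K_X+D\equiv\Delta\quad\text{over }S.
\]
If $S$ is a curve, we require that $D$ contain the fibre over $s_0$, that $(X,D)\to(S,s_0)$ be logarithmically smooth, and that $a_j=0$ for some component of that fibre. We call the pair a \emph{model} of $U=X\smallsetminus D$.

Two models of $U$ are \emph{crepant} to each other if their divisors $K_X+D-\Delta$ have the same pullback to a common resolution. A model has \emph{nef boundary} if some divisor $F=\sum b_jD_j$, with all $b_j>0$, is nef over $S$.

The mirror ring has a basis $\vartheta_p$ indexed by a set $B(\bZ)$ of valuations of the function field of $U$, and its product is
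\begin{equation}\label{eq:product}
\vartheta_{p_1}\cdot\vartheta_{p_2}=\sum_{r\in B(\bZ)}\sum_A N^A_{p_1p_2r}(X)\,t^A\,\vartheta_r .
\end{equation}
Here $A$ runs over the curve classes on $X$ that are balanced with respect to $p_1,p_2,r$. Section~\ref{sec:classes} explains how the balanced classes on different models correspond.

\begin{theorem}\label{thm:main}
Let $X_1$ and $X_2$ be models of $U$ that are crepant to each other and have nef boundary. Then they have the same set $B(\bZ)$, and
\[
N^{A_1}_{p_1p_2r}(X_1)=N^{A_2}_{p_1p_2r}(X_2)
\]
for all $p_1,p_2,r\in B(\bZ)$ and all corresponding balanced classes $A_1,A_2$.
\end{theorem}

Neither model needs to be minimal, and there is no restriction on the locus where they differ. Some condition on the boundary is necessary:

\begin{theorem}\label{thm:example}
There are a smooth projective threefold $X$, a simple normal crossings divisor $D\in|-K_X|$ and a smooth curve $Z\subset D$ such that some structure constant of $X$ is positive, while the corresponding structure constant of the blowup of $X$ along $Z$ is zero.
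\end{theorem}

\subsection{Valuations and curve classes}\label{sec:classes}

An integral point $p$ of the cone complex of $(X,D)$ defines a monomial valuation $\ord_p$. The set $B(\bZ)$ consists of those $p$ with $\ord_p\Delta=0$.

We take curve classes up to numerical equivalence. Thus a \emph{curve class} is a homomorphism $A:\Pic X\to\bZ$, and $N^A_{p_1p_2r}=0$ unless $A$ is the class of a stable map. Given $p_1,p_2,r$, put
\[
\lambda=\ord_{p_1}+\ord_{p_2}-\ord_r .
\]
A class $A$ is \emph{balanced} if $D_j\cdot A=\lambda(D_j)$ for all $j$. Only balanced classes contribute to \eqref{eq:product}; see \eqref{eq:balancing} below. A balanced class defines a homomorphism
\[
A_U:\Div U\to\bZ,\qquad A_U(L|_U)=L\cdot A-\lambda(L)\quad\text{for }L\in\Div X .
\]
The map $A\mapsto A_U$ is a bijection onto the set of homomorphisms that send the divisor of each rational function $\varphi$ to $-\lambda(\varphi)$. This set makes no reference to $X$. We say that balanced classes on two models \emph{correspond} if they have the same $A_U$. If one model dominates the other, the correspondence is given by pushforward.

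\subsection{Consequences for Calabi--Yau degenerations}

Let $U\to S\smallsetminus\{s_0\}$ be smooth and projective with connected fibres, and suppose that $K_U$ is torsion. Let $X\to S$ be any projective extension with $X$ smooth and with reduced central fibre $D$ a simple normal crossings divisor. By Zariski's lemma there is exactly one $\Delta$ making $X$ a model of $U$. Applying this uniqueness on a common resolution shows that any two such models are crepant to each other. They have nef boundary, since we may take for $F$ the central fibre. So Theorem~\ref{thm:main} applies to all of them.

\begin{corollary}\label{cor:deg}
The structure constants of the intrinsic mirror of a Calabi--Yau degeneration $U\to S\smallsetminus\{s_0\}$ are independent of the model. For every relatively ample divisor $L$ on $U$, the formula
\[
\vartheta_{p_1}\cdot\vartheta_{p_2}=\sum_{r,A}N^A_{p_1p_2r}\,T^{A_U(L)}\,\vartheta_r
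\]
defines a graded $\bQ(\!(T)\!)$-algebra $R(U,L)$ with a basis, depending only on $(U,L)$. For every model $X$ and every extension $\bar L$ of $L$ to $X$, ample or not, the substitution $t^A=T^{\bar L\cdot A}$ in \eqref{eq:product} is well defined and gives an algebra isomorphic to $R(U,L)$.
\end{corollary}

\begin{proof}
Grade $B(\bZ)$ by the valuation of the central fibre. Each degree contains finitely many points, and the product respects the grading because $A$ is balanced. Resolving the closure of $U$ in a projective embedding gives a model on which $L$ extends to an ample $\bQ$-divisor $\bar L$. On it there are finitely many effective classes of bounded degree, and $A_U(L)=\bar L\cdot A-\lambda(\bar L)$. Hence the sums are Laurent series. Associativity is proved in \cite{GS}, and independence of the model is Theorem~\ref{thm:main}. For an arbitrary $(X,\bar L)$, the elements $T^{\ord_p\bar L}\vartheta_p$ multiply according to \eqref{eq:product} with $t^A=T^{\bar L\cdot A}$.
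\end{proof}

In particular the mirror $\Proj R(U,L)$ is unchanged by flops in the central fibre, and it does not depend on how one resolves a singular minimal model. Every automorphism $\varphi$ of $U$ over $S$ induces an isomorphism $R(U,\varphi^*L)\simeq R(U,L)$ that permutes the theta functions.

\subsection{Intrinsic mirrors and changes of model}

Independence of the model is predicted by symplectic geometry. Gross and Siebert regard their ring as an algebraic version of $SH^0(U)$ \cite[Introduction]{GS}. For degenerations, a conjecture of Perutz and Siebert identifies it with a Floer cohomology ring of the monodromy \cite[Conjecture~1.1]{BH}. We do not prove these comparisons. The closest earlier results known to us are the following.
\begin{enumerate}
\item Abramovich and Wise \cite{AW} proved that logarithmic Gromov--Witten invariants are unchanged by logarithmically \'etale modifications. Johnston \cite[Corollary~1.4]{J2} proved the analogous statement for the mirror ring. This covers blowups of strata.
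\item Keel and Yu \cite{KY} constructed a mirror ring by non-archimedean methods when $U$ is affine and contains a dense torus. By comparing the two rings, Johnston \cite[Corollary~5.10]{J1} obtained invariance under arbitrary modifications of a nef boundary for such $U$. See \cite{KWY,Bu} for further work on affine varieties.
\item Goncharov \cite{Go} compares intrinsic mirrors of certain resolutions of toric degenerations with the earlier mirror construction for toric degenerations.
\end{enumerate}
The comparison in (2) identifies structure constants with actual counts of curves. In a degeneration $U$ is covered by complete curves, and the moduli spaces can have excess dimension, so we work with virtual classes throughout.

\subsection{A stack between $X$ and its Artin fan}

By weak factorization it is enough to treat one blowup $\pi:X'\to X$ with smooth centre in $D$. If the centre is a stratum, then $\pi$ is pulled back from the Artin fan $\cA$ of $X$. The method of \cite{AW}, which rests on Costello's pushforward formula \cite{Co}, then compares virtual classes by comparing stacks of maps to Artin fans. We use the same kind of cartesian diagram. A general centre presents two new difficulties.

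First, $\pi$ is not pulled back from $\cA$. We construct a factorization $X\to\cX\to\cA$ such that $\pi$ is pulled back from $\cX$, and such that $\cX$ agrees with $\cA$ away from a divisor.

Second, the stacks of maps to $\cX$ and to its blowup are obstructed, and there is no reason for them to be birational. We realize the relevant open parts of them as special fibres of two families over $\bA^1$ that are isomorphic over $\bA^1\smallsetminus\{0\}$. The essential point is that the curves counted by the structure constants leave the boundary in this deformation. This is where the Calabi--Yau condition and the nef divisor are used.

\subsection{Outline of proof}

Let $M$ and $M'$ be the moduli spaces defining corresponding structure constants of $X$ and $X'$, with $p_1,p_2\neq0$ and a general point constraint. Section~\ref{sec:curves} describes the curves they parametrize, and Section~\ref{sec:stack} constructs $\cX$. We then construct quasi-smooth derived enhancements and a diagram
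\begin{equation}\label{eq:diagram}
\vcenter{\xymatrix{
M'\ar[r]^{\epsilon'}\ar[d]&\fN'_0\ar[r]\ar[d]&\fN'\ar[d]^{\Pi}\\
M\ar[r]^{\epsilon}&\fN_0\ar[r]\ar[d]&\fN\ar[d]\\
&\{0\}\ar[r]&\bA^1
}}
\end{equation}
in which $\fN_0$ and $\fN'_0$ are the derived fibres over $0$. The stacks $\fN$ and $\fN'$ carry virtual classes $[\fN]$ and $[\fN']$. We prove:

\begin{proposition}[see Section~\ref{sec:unpuncture}]\label{prop:class}
The map $\epsilon$ is quasi-smooth, and $[M]^\vir=\epsilon^!\,0^![\fN]$.
\end{proposition}

\begin{proposition}[see Section~\ref{sec:universal}]\label{prop:proper}
The map $\Pi$ is proper and of Deligne--Mumford type. Over $\bA^1\smallsetminus\{0\}$ it is an isomorphism identifying the virtual classes.
\end{proposition}

\begin{proposition}[see Section~\ref{sec:cartesian}]\label{prop:cartesian}
The left square of \eqref{eq:diagram} is cartesian, and $[M']^\vir=\epsilon'^{\,!}\,0^![\fN']$.
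\end{proposition}

Theorem~\ref{thm:main} follows in Section~\ref{sec:conclusion}, because $0^!$ annihilates classes supported on the special fibre. Theorem~\ref{thm:example} is proved in Section~\ref{sec:example}.

\subsection{Conventions}

We work over $\bC$ and put $n=\dim X$ and $\Theta=T_X(-\log D)$. A \emph{stratum} is a connected component of an intersection of components of $D$; this includes $X$ itself. Logarithmic structures are fine and saturated, except at punctures, for which we follow \cite{ACGS}.

We write $H_*$ for the rational Borel--Moore homology of derived Artin stacks locally of finite type. It depends only on the classical truncation. We use the following facts from \cite[\S\S2--3]{Kh1} and \cite{Kh2}.
\begin{enumerate}[label=(H\arabic*)]
\item Quasi-smooth morphisms have functorial Gysin pullbacks. For morphisms of Deligne--Mumford type these agree with the virtual pullbacks of the induced obstruction theories.
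\item Proper morphisms of Deligne--Mumford type have pushforwards, which commute with Gysin pullbacks in derived cartesian squares.
\item A class that vanishes on an open substack is pushed forward from the closed complement.
\item The Gysin pullback to the derived zero locus of the zero section of a vector bundle is the product with its Euler class.
\end{enumerate}

\section{Curves through a general point}\label{sec:curves}

\subsection{The structure constants}\label{sec:def}

We recall the definition from \cite[\S3]{GS}, written in local coordinates. Fix $p_1,p_2,r\in B(\bZ)$ and a balanced class $A$. Number the components of $D$ so that $r_j=\ord_rD_j$ is positive exactly for $j\leq k$. Let $X_r$ be the open stratum determined by $r$, and let $P_r\to X_r$ be the $\Gm^k$-bundle of tuples of nonzero normal vectors to $D_1,\dots,D_k$. It is irreducible of dimension $n$. After choosing local equations $y_j$ of the $D_j$, we write a point of $P_r$ as $\zeta=(z,c_1,\dots,c_k)$.

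The point $\zeta$ determines a morphism $B\Gm^\dagger\to\mathcal P(X,r)$ to the evaluation space of \cite{GS}, and $M=M_\zeta$ is the base change along it of the space of punctured maps. Explicitly, an object of $M$ over a logarithmic scheme $W$ consists of
\begin{enumerate}[label=(\roman*)]
\item a stable punctured map $f:(C,x_1,x_2,x_3)\to X$ over $W$, of genus zero and class $A$, with contact orders $p_1,p_2,-r$;
\item a section $\bar\delta$ of the characteristic monoid of $W$ whose local lifts map to $0\in\cO_W$;
\item an isomorphism of the $\Gm$-torsor of lifts of $\bar\delta$ with the torsor of nonzero cotangent vectors at $x_3$.
\end{enumerate}
These are required to satisfy $f(x_3)=z$ and
\begin{equation}\label{eq:constraint}
f^\flat y_j=u_j\cdot(\delta/w)^{r_j},\qquad u_j\in\cO_C^*,\quad u_j(x_3)=c_j\qquad(j\leq k),
\end{equation}
whenever $w$ is a coordinate at $x_3$ and the lift $\delta$ corresponds to $dw$.

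Let $\cA$ be the Artin fan of $X$. The map $X\to\cA$ is strict, smooth and surjective, with connected geometric fibres \cite[\S2]{AW}. Define $\fM$ in the same way as $M$, using prestable punctured maps to $\cA$, and retaining from \eqref{eq:constraint} only the equation in the characteristic monoid. This is the stack $\fM^{\mathrm{ev}}(\cA,\beta,z)$ of \cite{GS}. Indeed, the conditions $f(x_3)=z$ and $u_j(x_3)=c_j$ single out one lift to $X$ of the value at $x_3$ of a map to $\cA$. We call it the \emph{prescribed value}.

The stack $M$ is proper and $\fM$ has pure dimension zero. The map $M\to\fM$ has a perfect obstruction theory with tangent complex $R\Gamma(C,f^*\Theta(-x_3))$. The class $[M]^\vir$ is the virtual pullback of $[\fM]$, and
\[
N^A_{p_1p_2r}(X)=\deg\,[M]^\vir .
\]
This number is independent of $\zeta$. The element $\vartheta_0$ is the unit \cite[\S1.2]{GS}, so the structure constants with $p_1=0$ or $p_2=0$ are the same on all models. \emph{From now on we assume $p_1,p_2\neq0$.}

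Consider a geometric point of $M$ or $\fM$, with characteristic monoid $Q$. Each component $C_v$ of the curve has a \emph{position} $h_v=(h_{v,j})_j$, where $h_{v,j}\in Q$ is the image of an equation of $D_j$ at the generic point of $C_v$. The component containing $x_3$ has position $\bar\delta\, r$.

Each special point $y$ of $C_v$ has an outgoing slope $u_y$. At a marked point it is the contact order. At a node of length $\ell$ leading to $C_{v'}$ it satisfies $h_{v'}=h_v+\ell u_y$. We have the balancing condition \cite[\S2]{ACGS}
\begin{equation}\label{eq:balancing}
D_j\cdot f_*[C_v]=\sum_{y\in C_v}\langle D_j,u_y\rangle .
\end{equation}
The \emph{central component} of $C$ is the one that survives in the stabilization of $(C,x_1,x_2,x_3)$.

\begin{proposition}\label{prop:general}
Let $H\subset X$ be a closed subset containing no stratum. For general $\zeta\in P_r$, every geometric point of $M_\zeta$ has the following properties.
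\begin{enumerate}[label=\textup{(\alph*)}]
\item The point $x_3$ lies on the central component.
\item None of the points $f(x_i)$ lies in $H$.
\end{enumerate}
If $X$ has nef boundary, then also:
\begin{enumerate}[label=\textup{(\alph*)},start=3]
\item Every $h_{v,j}$ lies in the smallest face of $Q$ containing $\bar\delta$.
\end{enumerate}
\end{proposition}

The proof propagates a volume form along the curve. It is a logarithmic counterpart of the theory of skeletal curves of Keel and Yu \cite{KY}.

The stacks $M_\zeta$ form a family of finite type over $P_r$, and the three conditions are constructible. It therefore suffices to verify them at a geometric point $W=\Spec K$ of this family lying over the \emph{generic} point of $P_r$. We may take $K$ of finite transcendence degree over $\bC$. We fix such a point, with its induced logarithmic structure, for the rest of this section.

\subsection{A differential form on the curve}

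\begin{lemma}\label{lem:volume}
There is a section $\nu$ of $f^*\cO(K_X+D)$ with $\nu(x_3)\neq0$.
\end{lemma}

\begin{proof}
Call $C_v$ good if $\sum_j a_jh_{v,j}=0$. The component containing $x_3$ is good. Let $C^g$ be the largest connected union of good components containing it. The number $\langle\Delta,u_y\rangle$ vanishes at marked points and at nodes between good components.

Let $y$ be a node at which a tree of further components is attached to $C^g$. The adjacent component is not good, so $m_y=\langle\Delta,u_y\rangle$ is positive. By \eqref{eq:balancing}, $-m_y$ is the degree of $K_X+D$ on the attached tree, so $m_y$ is an integer. By \eqref{eq:balancing} again, $f^*\cO(K_X+D)|_{C^g}$ and $\cO_{C^g}(\sum m_yy)$ have the same multidegree. They are isomorphic because the genus is zero. The canonical section of the second bundle vanishes at each $y$, so it extends by zero to $C$.
\end{proof}

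We use logarithmic differentials relative to $\bC$, rather than to $W$. Put $V=\Omega^1_{W/\bC}$ and $\omega=\omega_{C/K}(x_1+x_2+x_3)$. Let $\cT$ be the dual of the sheaf of logarithmic differentials over $\bC$ of the unpunctured curve. Since $C\to W$ is logarithmically smooth, there is an exact sequence of vector bundles
\[
0\to\omega^\vee\to\cT\to V^\vee\otimes\cO_C\to0 .
\]
Puncturing does not change the group associated with the logarithmic structure, so $f$ has a differential $df:\cT\to f^*\Theta$. We write $\partial$ for a local generator of $\omega^\vee$. At a marked point, $df(w\partial_w)$ is the contact order, where a tuple $(u_j)$ is regarded as the vector $\sum u_j\,y_j\partial_{y_j}$.

Define $\eta\in H^0(C,\omega)\otimes\bigwedge^{n-1}V$ by
\[
\eta(\partial;\xi_1,\dots,\xi_{n-1})=\nu\bigl(df(\partial),df(\tilde\xi_1),\dots,df(\tilde\xi_{n-1})\bigr),
\]
where the $\tilde\xi_i$ are any local lifts to $\cT$ of $\xi_i\in V^\vee$. Call a $K$-point $y$ of $C$ \emph{full} if $\nu(y)\neq0$ and $df_y$ is surjective. By linear algebra:
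\begin{itemize}
\item $\eta(y)\neq0$ if and only if $y$ is full and $df_y(\partial)\neq0$;
\item in that case, the contraction $\iota_\xi\eta$ vanishes at $y$ if and only if $df_y(\tilde\xi)$ is a multiple of $df_y(\partial)$.
\end{itemize}

Let $\rho_i\in\bigwedge^{n-1}V$ be the residue of $\eta$ at $x_i$, so that $\rho_1+\rho_2+\rho_3=0$. Since $C$ is a tree of rational curves, these residues determine $\eta$. The residue of $\eta|_{C_v}$ at a node is the sum of the $\rho_i$ for which $x_i$ lies beyond that node.

Every $\xi\in\Hom(Q,\bN)$ gives an element of $V^\vee$, namely the logarithmic derivation that kills $K$ and sends $m$ to $\xi(\bar m)$. It has a canonical lift $\xi_v\in H^0(C_v,\cT|_{C_v})$. This lift kills functions, and sends a section $m$ of the logarithmic structure to the value of $\xi$ on the class of $m$ at the generic point of $C_v$. It is a logarithmic derivation because $m$ maps to zero in $\cO_{C_v}$ whenever that class is nonzero. By construction
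\begin{equation}\label{eq:tropical}
df(\xi_v)=h_v(\xi):=\sum_j\xi(h_{v,j})\,y_j\partial_{y_j}.
\end{equation}
This section of $f^*\Theta|_{C_v}$ is either zero or nowhere zero, and its image in $f^*T_X$ vanishes.

\begin{lemma}\label{lem:full}
The point $x_3$ is full. If a marked point is full, then its image in $X$ is the generic point of a stratum.
\end{lemma}

\begin{proof}
Complete $y_1,\dots,y_k$ to local coordinates $y_1,\dots,y_n$. By \eqref{eq:constraint}, at $x_3$ we have
\[
f^*d\log y_j=\frac{dc_j}{c_j}+r_j(d\log\delta-d\log w)\quad(j\leq k),\qquad f^*dy_j=d\bigl(y_j(z)\bigr)\quad(j>k).
\]
Since $\zeta$ is the generic point of $P_r$, the $n$ forms $dc_j/c_j$ and $d(y_j(z))$ are linearly independent in $\Omega^1_{K/\bC}$. They remain independent modulo $d\log\delta-d\log w$. Hence $df_{x_3}$ is surjective.

Suppose that the image $x\in X$ of $x_i$ is not the generic point of the open stratum containing it. Then there is a function $\varphi$ vanishing at $x$ whose differential is nonzero in the fibre of $\Omega^1_X(\log D)$ at $x$. In a coordinate $w$ at $x_i$ we have $f^*\varphi=w\psi$. Thus $f^*d\varphi=w(\psi\,d\log w+d\psi)$ vanishes at $x_i$, and $x_i$ is not full.
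\end{proof}

\subsection{Two consequences of stability}

A \emph{tail} is a connected subcurve that meets the rest of $C$ in one node and carries at most one marked point. By stability, $f$ does not contract any tail.

\begin{lemma}\label{lem:tail}
Let $C^*\subset C$ be a connected subcurve that contains a full point and on which $\eta$ vanishes. Then $df(\omega^\vee)=0$ on $C^*$. In particular $C^*$ is neither a tail nor the whole of $C$.
\end{lemma}

\begin{proof}
Let $C_v\subset C^*$ contain a full point. Its general point is then full, so $df(\omega^\vee)=0$ on $C_v$. Hence $f$ contracts $C_v$, and $df$ factors through a map $V^\vee\otimes\cO\to f^*\Theta$ of trivial bundles on $C_v\simeq\bP^1$. This map is constant, and so is $\nu|_{C_v}$. Every point of $C_v$ is therefore full, and the argument passes to the adjacent components of $C^*$. The last assertion follows from stability and from $p_1\neq0$.
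\end{proof}

\begin{lemma}\label{lem:two}
Suppose that $\eta|_{C_v}$, viewed as a meromorphic form, has exactly two poles, with residues $\pm\rho$. If $\xi\in\Hom(Q,\bN)$ satisfies $\iota_\xi\rho=0$, then $h_v(\xi)=0$.
\end{lemma}

\begin{proof}
Suppose that $u=h_v(\xi)$ is nonzero. We have $\iota_\xi\eta=0$ on $C_v$, and $\eta$ is nonzero at the general point. By \eqref{eq:tropical}, $u$ and $df(\partial)$ are proportional there. Since $u$ is nowhere zero,
\[
df|_{\omega^\vee}=\theta\cdot u\qquad\text{for some }\theta\in H^0(C_v,\omega|_{C_v}).
\]
As $u$ maps to zero in $f^*T_X$, the map $f$ contracts $C_v$. Consequently $\nu$ and the induced map $V^\vee\otimes\cO\to f^*\Theta/\cO u$ are constant on $C_v$. It follows that $\eta=\theta\otimes\kappa$ for a constant $\kappa\neq0$, so $\theta$ has the same two poles as $\eta$. It also follows that $\nu$ is nonzero and that the induced map is surjective. Since $u=df(\xi_v)$, every point of $C_v$ is full.

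By stability, $C_v$ has a third special point $y$. Suppose that $y$ is a node. Each of the two poles is a marked point or leads to one, so the subcurve beyond $y$ is a tail. The residue of $\eta$ at $y$ is zero, so $\eta$ vanishes on this tail. This contradicts Lemma~\ref{lem:tail}.

Thus $y$ is a marked point, and its contact order is $(\operatorname{Res}_y\theta)\,u=0$. This forces $y=x_3$ and $r=0$. But then $h_v=\bar\delta\,r=0$, a contradiction.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:general}}

Let $C_0$ be the component containing $x_3$, and $h_0=\bar\delta\,r$ its position. We first show that $C_0$ is central and that $\rho_1,\rho_2\neq0$.

Suppose $r\neq0$. Then $\rho_3\neq0$ by Lemma~\ref{lem:full}. Choose $\xi\in\Hom(Q,\bN)$ with $\xi(\bar\delta)>0$. The vector $h_0(\xi)$ is a nonzero multiple of the contact order $-r$, so $\iota_\xi\rho_3=0$. By Lemma~\ref{lem:two}, the form $\eta|_{C_0}$ cannot have exactly two poles. It therefore has three, one for each marked point. This proves both claims.

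Suppose $r=0$. Then $\rho_3=0$. By Lemma~\ref{lem:tail} the form $\eta$ is not identically zero, so $\rho_1=-\rho_2\neq0$. If $x_3$ were not on the chain of components joining $x_1$ to $x_2$, it would lie on a tail on which $\eta$ vanishes. This is excluded by the same lemma.

We have proved (a). All three marked points are now known to be full, so (b) follows from Lemma~\ref{lem:full}.

For (c), let $\xi\in\Hom(Q,\bN)$ satisfy $\xi(\bar\delta)=0$. We must show that $h_v(\xi)=0$ for all $v$. We have $h_0(\xi)=0$, so $\iota_\xi\eta=0$ on $C_0$ by \eqref{eq:tropical}. As $C_0$ is central, $\iota_\xi\rho_1=\iota_\xi\rho_2=0$. On every other component of the chain from $x_1$ to $x_2$, the form $\eta$ has exactly two poles, with residues $\pm\rho_1$ or $\pm\rho_2$. Lemma~\ref{lem:two} gives $h_v(\xi)=0$ on the whole chain.

Now consider a node that does not join two components of the chain, and let $u$ be its slope directed away from the chain. The subcurve beyond it has no marked points. By \eqref{eq:balancing}, the degree of the nef divisor $F$ on that subcurve is $-\langle F,u\rangle$, so $\langle F,u\rangle\leq0$. Thus the nonnegative number $\sum_j b_j\,\xi(h_{v,j})$ does not increase as we move away from the chain. It is zero on the chain, hence everywhere. Since all $b_j$ are positive, (c) follows.\qed

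\section{Construction of $\cX$ and $\cX'$}\label{sec:stack}

\subsection{The blowup}\label{sec:blowup}

Until Section~\ref{sec:conclusion}, let $X$ be a model with nef boundary. Let $Z\subset D$ be a smooth connected closed subvariety, of codimension at least two in $X$, having normal crossings with $D$. Let $\pi:X'\to X$ be its blowup, $E$ the exceptional divisor, and $D'=\pi^{-1}(D)_{\mathrm{red}}$. If $c$ is the codimension of $Z$ in the smallest stratum containing it, then
\[
K_{X'}+D'=\pi^*(K_X+D)+cE .
\]
So $X'$, with $\Delta'=\pi^*\Delta+cE$, is a model crepant to $X$, after shrinking $S$ if necessary. There are two cases.
\begin{enumerate}[label=(\Roman*)]
\item $c=0$. Then $Z$ is a stratum and $\pi$ comes from a subdivision of the cone complex. We put $H=\varnothing$.
\item $c>0$. Then $Z$ contains no stratum, because it has normal crossings with $D$. We choose an effective Cartier divisor $H$ that contains $Z$ and contains no stratum. This is possible because $X$ is quasi-projective and has finitely many strata.
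\end{enumerate}
In both cases $X$ and $X'$ have the same set $B(\bZ)$. In case (II) this is because $E$ appears in $\Delta'$, while $\pi$ is an isomorphism at the generic points of the strata not contained in $E$.

There is a natural open immersion $P'_r\to P_r$. In case (II) it is the restriction to $X_r\smallsetminus Z$. In case (I) it is the invertible monomial change of coordinates given by a chart of the blowup. We fix a general $\zeta\in P'_r$, so that Proposition~\ref{prop:general} holds for $(X,H)$ and its part (a) holds for $X'$.

\subsection{A modification of the groupoid of $\cA$}

Let $\cA'$ be the Artin fan of $X'$. The map of cone complexes gives a morphism $\cA'\to\cA$.

\begin{proposition}\label{prop:stack}
There is a commutative diagram of logarithmic algebraic stacks of finite type, with quasi-affine diagonals,
\[
\xymatrix{
X'\ar[r]\ar[d]_\pi&\cX'\ar[r]\ar[d]&\cA'\ar[d]\\
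X\ar[r]&\cX\ar[r]&\cA
}
\]
with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The horizontal maps are strict and smooth.
\item The map $\cX'\to\cX$ is a blowup, and the left square is cartesian.
\item The divisor $H$ is the preimage of a divisor $\cH\subset\cX$, and $\cX^\circ=\cX\smallsetminus\cH$ maps isomorphically to $\cA$.
\item The preimage $\cX'^\circ$ of $\cX^\circ$ maps to $\cA'$ by an open immersion. The map $\cX'^\circ\to\cX^\circ$ is a subdivision in case \textup{(I)} and an isomorphism in case \textup{(II)}.
\end{enumerate}
\end{proposition}

The construction is a dilatation of a groupoid, similar to the twisted pair groupoids of \cite{GLP}.

\begin{proof}
In case (I) take $\cX=\cA$ and $\cX'=\cA'$. Suppose we are in case (II).

Let $G_0=X\times_\cA X$, with its smooth source and target maps $s,t$ and identity section $e$. If $D$ has $N$ components, then $G_0$ is open in $X\times_{[\bA^N/\Gm^N]}X$, so it is quasi-affine over $X\times X$. Let $G_1\to G_0$ be the affine blowup of $e(2H)$ with respect to $s^{-1}(2H)$. It is universal among $G_0$-schemes on which $s^{-1}(2H)$ is a Cartier divisor mapping into $e(2H)$.

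Let $h$ be a local equation of $H$. Near $e(X)$, choose \'etale coordinates $v_1,\dots,v_n$ relative to $s$ that cut out $e(X)$. Then $G_1$ is obtained by adjoining the functions $v_i/(s^*h)^2$. Hence $s:G_1\to X$ is smooth, and its fibres over $H$ are affine spaces. The function $t^*h-s^*h$ lies in the ideal $(v_1,\dots,v_n)$, so on $G_1$ it is divisible by $(s^*h)^2$. Therefore $t^{-1}(H)=s^{-1}(H)$ in a neighbourhood of $s^{-1}(H)$. Let $G\subset G_1$ be the complement of the closed set $t^{-1}(H)\smallsetminus s^{-1}(H)$.

Let $\gamma:W\to G_0$ be a map such that $(s\gamma)^{-1}(H)$ is a Cartier divisor. Then $\gamma$ has at most one lift to $G$. A lift exists exactly when $(s\gamma)^{-1}(H)=(t\gamma)^{-1}(H)$ and $\gamma$ is an identity arrow over twice this divisor. These conditions hold for identities and are preserved by inversion and composition. Taking $W=X$ and $W=G$ gives an identity and an inversion on $G$; in particular $t:G\to X$ is smooth. Taking $W=G\times_XG$ then gives a composition. The groupoid axioms follow from the uniqueness of lifts.

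Put $\cX=[X/G]$, with the logarithmic structure pulled back from $\cA=[X/G_0]$. The map $\cX\to\cA$ is smooth because $X\to\cA$ is. The divisor $H$ is $G$-invariant, and $G$ agrees with $G_0$ over $X\smallsetminus H$. Since $X\smallsetminus H$ surjects onto $\cA$, this proves (iii).

The maps $s$ and $t$ coincide on $s^{-1}(H)=t^{-1}(H)$. So $Z\subset H$ is $G$-invariant, and it descends to a closed substack of $\cX$. Let $\cX'$ be the blowup of this substack, with the logarithmic structure given by the preimage of the boundary. Flat base change gives (ii).

The geometric fibres of $X\to\cX$ are affine spaces or nonempty open subsets of fibres of $X\to\cA$, so they are connected. The same then holds for $X'\to\cX'$. Hence the components of $D'$ and all the strata descend to $\cX'$, and $X'\to\cA'$ factors through $\cX'$. This completes (i). Finally (iv) holds because $\pi$ is an isomorphism over $X\smallsetminus H$.
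\end{proof}

\section{Removing the puncture}\label{sec:unpuncture}

\subsection{Maps to the Artin fan}

Let $\fB$ be the stack whose objects over a logarithmic scheme $W$ are the following data:
\begin{itemize}
\item a prestable logarithmic curve $(C,x_1,x_2,x_3)$ of genus zero, with $x_3$ on the central component of every fibre;
\item an \emph{unpunctured} logarithmic map $g:C\to\cA$ with contact orders $p_1,p_2,0$;
\item a section $\delta$ of the logarithmic structure of $W$ such that the position of $g$ at $x_3$ is $\bar\delta\,r$.
\end{itemize}
The section $\delta$ is a logarithmic map $\fB\to\bA^1$. The last condition says that evaluation at $x_3$ equals its composite with the map $\bA^1\to\cA$ defined by $r$.

\begin{lemma}\label{lem:B}
The stack $\fB$ is algebraic, of pure dimension one, and flat over $\bA^1$. Its fibre $\fB_0$ over $0$ is isomorphic to the open substack of $\fM$ defined by condition \textup{(a)}.
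\end{lemma}

\begin{proof}
The stack $\fM_{0,3}(\cA)$ of prestable logarithmic maps to $\cA$, with the given contact orders, is algebraic and logarithmically \'etale over the stack $\fM_{0,3}$ of prestable curves \cite[\S3]{AW}. The stack $\fB$ is open in $\fM_{0,3}(\cA)\times_\cA\bA^1$. As $\cA$ is logarithmically \'etale over a point, $\fB$ is logarithmically \'etale over $\fM_{0,3}\times\bA^1$. So it has pure dimension one and is logarithmically smooth, hence flat, over $\bA^1$.

Under condition (a), stabilization to $\bP^1$ gives a canonical coordinate $w$ at $x_3$, normalized by $(x_3,x_1,x_2)\mapsto(0,1,\infty)$. The data (ii) and (iii) of Section~\ref{sec:def} then amount to a section $\delta$ mapping to $0\in\cO_W$.

Given an object of $\fB_0$, the map $g$ is defined near $x_3$ by the sections $r_j\bar\delta$ of the characteristic monoid. Replace them by $r_j(\bar\delta-\bar w)$. To do so, adjoin the elements $(\delta/w)^{r_j}$, $j\leq k$, to the logarithmic structure of $C$, and send them to $0\in\cO_C$. This is a puncturing because $\delta$ maps to zero. Nothing changes away from $x_3$, so we obtain a punctured map $f$ in $\fM$. Making the opposite replacement gives the inverse construction.
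\end{proof}

We define $\fB'$ in the same way for $\cA'$, and the lemma applies to it as well.

\subsection{Maps to $\cX$: proof of Proposition~\ref{prop:class}}\label{sec:N}

Let $C$ be a family of prestable curves with a map to $\cA$, and let $\mathcal Y\to\cA$ be smooth with quasi-affine diagonal. Write $\Sec_C(\mathcal Y)$ for the derived stack of sections of $C\times_\cA\mathcal Y\to C$, relative to the base of the family. It is algebraic and locally of finite presentation \cite{HR}, \cite[\S5.1]{HLP}. Its relative tangent complex is $R\Gamma(C,\mathbb T_{\mathcal Y/\cA})$. This has amplitude in $[-1,1]$, so $\Sec_C(\mathcal Y)$ is quasi-smooth over the base. We use the same notation over $\cA'$.

Let $C$ be the universal curve over $\fB$. Define $\fN\subset\Sec_C(\cX)$ by two conditions:
\begin{enumerate}[label=(\alph*),start=2]
\item the three marked points map to $\cX^\circ$;
\item at each geometric point, every $h_{v,j}$ lies in the smallest face containing $\bar\delta$.
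\end{enumerate}
The first is open. The second is constructible and stable under generization, so it is open too. Let $[\fN]$ be the Gysin pullback of $[\fB]$.

Over $\fB_0$ there are two maps from $C$ to $\cA$, the unpunctured map $g$ and the punctured map $f$. For either of them, remove from $C\times_\cA\cX$ the part of $\cH$ lying over $x_3$. By Proposition~\ref{prop:stack}(iii), what remains is glued from
\[
(C\smallsetminus x_3)\times_\cA\cX\qquad\text{and}\qquad C\times_\cA\cX^\circ=C
\]
along $C\smallsetminus x_3$. As $f$ and $g$ agree away from $x_3$, this stack is the same for both. Hence $\fN_0$ can also be viewed, with its derived structure, as a stack of punctured maps to $\cX$.

By Proposition~\ref{prop:general}(a) and Lemma~\ref{lem:B}, $M$ lies over $\fB_0$. It is the truncation of an open substack of the derived stack of sections of $C\times_{f,\cA}X$ having the prescribed value at $x_3$. We give $M$ this derived structure, which induces the obstruction theory of Section~\ref{sec:def}.

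By Proposition~\ref{prop:general}(b) and (c), composition with $X\to\cX$ defines $\epsilon:M\to\fN_0$. Its relative tangent complex is $R\Gamma(C,f^*T_{X/\cX}(-x_3))$, so it is quasi-smooth. Flatness gives $0^![\fB]=[\fB_0]$. By (H1), $\epsilon^!\,0^![\fN]$ is therefore the virtual pullback of $[\fB_0]$, which is $[M]^\vir$.\qed

\section{The universal modification}\label{sec:universal}

\subsection{The stack $\fN'$}

A \emph{contraction} $\tau:C'\to C$ is a morphism of three-pointed logarithmic curves of genus zero over the same base that respects the markings and, in each fibre, has degree one over every component. It satisfies $R\tau_*\cO_{C'}=\cO_C$, compatibly with base change. We need two facts from \cite[Appendix~B]{AMW}, in the form used in \cite[\S\S4 and 5.1]{AW}.
\begin{itemize}
\item A contraction of the curve underlying $C'$ extends uniquely over any infinitesimal deformation of $C'$.
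\item Such a contraction has a unique logarithmic enhancement, with structure $\tau_*M_{C'}$ on $C$. In particular, stabilizing the underlying map of a logarithmic map gives a logarithmic map.
\end{itemize}

Let $\fB''$ parametrize objects $(C',g',\delta)$ of $\fB'$ together with a contraction $\tau:C'\to C$ and a factorization of $C'\to\cA'\to\cA$ through a map $g:C\to\cA$. The central component is never contracted, so $\tau$ is an isomorphism near $x_3$, and $(C,g,\delta)$ is an object of $\fB$. The projection $\fB''\to\fB'$ is strict and \'etale. This follows from the two facts above, because a logarithmic map to $\cA$ extends uniquely over a strict infinitesimal thickening.

Over $\fB''$, form the derived fibre product
\[
\Sec_{C'}(\cX')\times_{\Sec_{C'}(\cX)}\Sec_C(\cX).
\]
Its points are commutative squares
\[
\xymatrix{C'\ar[r]^{g'}\ar[d]_\tau&\cX'\ar[d]\\ C\ar[r]^g&\cX .}
\]
Let $\fN'$ be the open substack on which $(C,g,\delta)$ lies in $\fN$ and the map from $C'$ to the logarithmic fibre product $C\times_\cX\cX'$ is stable. Let $\Pi:\fN'\to\fN$ be the projection.

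The map $\Sec_C(\cX)\to\Sec_{C'}(\cX)$ induces an isomorphism of tangent complexes, since $R\tau_*\cO=\cO$. So it is \'etale. Hence $\fN'$ is \'etale over the stack $\Sec_{C'}(\cX')$ formed over $\fB'$. In particular it is quasi-smooth over $\fB'$, and we let $[\fN']$ be the Gysin pullback of $[\fB']$.

\subsection{Proof of Proposition~\ref{prop:proper}}

Let $W\to\fN$ be a strict map from a scheme of finite type, with curve $C$, and put $Y=C\times_\cX\cX'$. The logarithmic fibre product is finite over the ordinary one. Hence $Y$ is projective over $C$, with $\cO(-E)$ relatively ample.

By Proposition~\ref{prop:stack}(iv), $\cX'^\circ\to\cX^\circ$ is a monomorphism of logarithmic stacks. Moreover, for $p\in B(\bZ)$ the map $\bA^1\to\cA=\cX^\circ$ defined by $p$ lifts to $\cX'^\circ$. Therefore:
\begin{itemize}
\item[$(*)$] $Y\to C$ is an isomorphism over any open set on which $g$ maps to $\cX^\circ$ and factors through such a map $\bA^1\to\cX^\circ$.
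\end{itemize}
This applies near $x_3$, with $p=r$.

\emph{Properness.} Consider the stack of three-pointed stable logarithmic maps $C'\to Y$ of genus zero over $W$. The condition that $C'\to C$ be a contraction prescribes a multidegree and contact orders, so it is open and closed.

For a map satisfying this condition, $(*)$ and stability show that nothing is contracted to $x_3$, and that the position of $C'\to\cA'$ at $x_3$ is $\bar\delta\,r$. By (b) and Proposition~\ref{prop:stack}(iv), the contact orders in $\cA'$ are $p_1,p_2,0$. So this open and closed substack is the truncation of $W\times_\fN\fN'$.

By \eqref{eq:balancing}, the degree of $\cO(E)$ on $C'$ is $\ord_{p_1}E+\ord_{p_2}E$. Thus the contact orders in $Y$ are fixed, and so is the degree with respect to a line bundle that is ample over $W$. \'Etale locally on $W$ the logarithmic structure of $Y$ is Zariski, as the fibres of $C$ are trees. Stable logarithmic maps of genus zero with fixed degree and contact orders, to a projective target with Zariski logarithmic structure, form a proper Deligne--Mumford stack over the base \cite[Theorem~0.2 and \S3]{GS13}. This proves the first assertion.

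\emph{The general fibre.} Suppose now that $\delta$ is invertible on $W$. Then $\bar\delta=0$, and condition (c) says that all positions $h_v$ are zero. All slopes at nodes are then zero as well. So $g$ maps $C\smallsetminus\{x_1,x_2\}$ to the complement of the boundary, over which $\cX'\to\cX$ is an isomorphism. Near $x_i$, for $i=1,2$, the map $g$ takes values in $\cX^\circ$ and is given by $\bar w\,p_i$, where $w$ is a local coordinate. By $(*)$ we conclude that $Y=C$. Stability then forces $C'=C$. Hence $\Pi$ is an isomorphism on truncations over $\bA^1\smallsetminus\{0\}$.

It remains to compare the derived structures. Consider the open substacks of $\fB$ and $\fB''$ on which $\delta$ is invertible, all positions vanish and, for $\fB''$, the contraction is an isomorphism. They are identified with the same open substack of $\fM_{0,3}\times\Gm$. Over it, the map
\[
C\times_{\cA'}\cX'\to C\times_\cA\cX
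\]
is an isomorphism over $C\smallsetminus\{x_1,x_2\}$, and also over $\cX^\circ$. By (b), our sections take values in the union of these two open substacks. So $\Pi$ is an isomorphism of derived stacks over the common base, and it identifies the virtual classes.\qed

\section{The cartesian diagram}\label{sec:cartesian}

\subsection{Proof of Proposition~\ref{prop:cartesian}}

Let $A'$ be the balanced class on $X'$ with $\pi_*A'=A$, and let $M'$ be the moduli space defined by $A'$ and $\zeta$. Let $\widetilde M'$ be the derived stack over $\fB'_0$ of all lifts to $X'$ of the universal punctured map that have the prescribed value at $x_3$. By Proposition~\ref{prop:general}(a) for $X'$, the stack $M'$ is open in $\widetilde M'$. Put
\[
\mathcal F=M\times_{\fN_0}\fN'_0 .
\]

As in Section~\ref{sec:N}, we may view the objects of $\fN'_0$ as squares of punctured maps, because $x_3$ maps to $\cX'^\circ$, which is open in $\cA'$. An object of $\mathcal F$ then gives compatible maps from $C'$ to $X$ and to $\cX'$, hence a map
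\[
f':C'\to X\times_\cX\cX'=X'.
\]
Near $x_3$ we have $C'=C$, and the coordinates of $X'$ are Laurent monomials in those of $X$. So \eqref{eq:constraint} holds for $f'$ exactly when it holds for $f$. We obtain a strict morphism $\mathcal F\to\widetilde M'$ over $\fB'_0$.

This morphism is \'etale. Indeed, $\fN'$ is \'etale over $\Sec_{C'}(\cX')$, and the induced map of relative tangent complexes is
\[
R\Gamma\bigl(C,f^*T_{X/\cX}(-x_3)\bigr)\to R\Gamma\bigl(C',f'^*T_{X'/\cX'}(-x_3)\bigr).
\]
It is an isomorphism because $T_{X'/\cX'}=\pi^*T_{X/\cX}$ and $R\tau_*\cO=\cO$. It remains to check that on geometric points $\mathcal F\to\widetilde M'$ is an equivalence onto $M'$.

Take a point of $\mathcal F$, and a component of $C'$ contracted by $f'$. If $\tau$ contracts it, then it is contracted in $C\times_\cX\cX'$, so it has at least three special points by the definition of $\fN'$. Otherwise it maps isomorphically to a component of $C$ contracted by $f$, and it has at least as many special points as that component. Thus $f'$ is stable. Its class is balanced and pushes forward to $A$, so $f'$ lies in $M'$.

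Conversely, let $f'$ be a point of $M'$. In any point of $\mathcal F$ above it, $(\tau,f)$ must be the stabilization of $\pi\circ f'$. This stabilization is an isomorphism near $x_3$, by (a). So it exists as a punctured map, and it is unique up to unique isomorphism. The map $f$ has class $A$ and satisfies \eqref{eq:constraint}, so it lies in $M$. The map $C'\to C\times_\cX\cX'$ is stable because $f'$ is. This gives the required point of $\mathcal F$.

Hence $\mathcal F\simeq M'$ as derived stacks over $\fB'_0$, and we let $\epsilon'$ be the projection to $\fN'_0$. The formula for $[M']^\vir$ follows from (H1) and $0^![\fB']=[\fB'_0]$.\qed

\subsection{Conclusion}\label{sec:conclusion}

\begin{theorem}\label{thm:blowup}
For a blowup as in Section~\ref{sec:blowup} and general $\zeta$, the map $M'\to M$ pushes $[M']^\vir$ forward to $[M]^\vir$. In particular $N^{A'}_{p_1p_2r}(X')=N^A_{p_1p_2r}(X)$.
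\end{theorem}

\begin{proof}
We may replace $\fN$ by an open substack of finite type containing the image of $M$, and $\fN'$ by its preimage. By Proposition~\ref{prop:proper} and (H3),
\[
\Pi_*[\fN']-[\fN]=i_*\gamma
\]
for some $\gamma\in H_*(\fN_0)$, where $i$ is the inclusion. The normal bundle of $0$ in $\bA^1$ is trivial, so $0^!i_*\gamma=0$ by (H2) and (H4). By Proposition~\ref{prop:cartesian}, (H2) and Proposition~\ref{prop:class}, the pushforward of $[M']^\vir$ is
\[
\epsilon^!\,0^!\,\Pi_*[\fN']=\epsilon^!\,0^![\fN]=[M]^\vir .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use weak factorization in the following form \cite[Theorem~0.3.1]{AKMW}, \cite{Wl}. Two smooth projective compactifications of $U$ with simple normal crossings boundary are joined by a chain of blowups and blowdowns through compactifications of the same kind. The centres are smooth and connected, lie in the boundary, and have normal crossings with it. Every variety in the chain has a projective morphism, extending the identity of $U$, to one of the two ends.

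If $S$ is a curve, we apply this to compactifications of $X_1$ and $X_2$ over a completion of $S$, and restrict the chain to $S$. After shrinking $S$ around $s_0$, all its members are logarithmically smooth over $S$. Shrinking does not affect the structure constants, since the point constraint may be chosen generally.

On each member of the chain, define $\Delta$ by pulling back $K+D-\Delta$ from an end that it dominates. The result is effective because normal crossings pairs are log canonical. These choices are compatible because $X_1$ and $X_2$ are crepant to each other. Pulling back $F$ shows that each member has nef boundary. So Section~\ref{sec:blowup} and Theorem~\ref{thm:blowup} apply at every step. Each step preserves $B(\bZ)$, the homomorphism $A_U$, and the structure constant.
\end{proof}

\section{An example}\label{sec:example}

We prove Theorem~\ref{thm:example}.

\subsection{The threefold}

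Let $\ell_1,\ell_2,\ell_3$ be the coordinate lines in $\bP^2$. Blow up a general point of $\ell_3$, and then the point where the exceptional curve meets the strict transform of $\ell_3$. Call the resulting surface $\Sigma$, and write $l,e_1,e_2$ for the usual basis of $\Pic\Sigma$. The strict transforms of the three lines form an anticanonical cycle. It is disjoint from the $(-2)$-curve $\Gamma$ of class $e_1-e_2$. The class $L=l-e_1$ defines a pencil without base points, and $L\cdot\Gamma=1$.

Let $q:X=\bP(\cO\oplus\cO(L))\to\Sigma$ have disjoint sections $D_0$ and $D_\infty$, with normal bundles $\cO(-L)$ and $\cO(L)$. The divisor $D_\infty$ is nef. Let $D_1,D_2,D_3$ be the preimages of the strict transforms of the lines. The sum $D$ of these five divisors is anticanonical. Put
\[
Z=D_0\cap q^{-1}(\Gamma).
\]
Then $Z$ has degree $-1$ on $D_0$ and degree $0$ on the other components, so $X$ does not have nef boundary.

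Let $p_1$ have order one along $D_1$ and $D_\infty$, let $p_2$ have order one along $D_2$, and let $r=0$. Take a general $z\in U$, and let $\Lambda\in|L|$ pass through $q(z)$. Then $q^{-1}(\Lambda)=\Lambda\times\bP^1$. Let $\tilde\Lambda$ be the graph, passing through $z$, of the function of degree one on $\Lambda$ with its zero on $\Gamma$ and its pole on $\ell_1$. The class $A=[\tilde\Lambda]+[Z]$ is balanced.

\subsection{The structure constant of $X$}

We claim that every $f$ in $M$ has underlying stable map $\tilde\Lambda\cup Z$. The class $q_*A=l-e_2$ has degree $-1$ on $\Gamma$, so the image cycle in $\Sigma$ is $\Lambda+\Gamma$. Thus $C$ has one component $C_\Lambda$ of degree one over $\Lambda$ and one component $C_\Gamma$ of degree one over $\Gamma$. All others map into fibres of $q$. Note that $D_\infty\cdot A=1$, and that $Z$ is the only irreducible curve in $q^{-1}(\Gamma)$ of degree zero on $D_\infty$.

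Suppose $C_\Lambda$ maps into $D_\infty$. Then a fibre of $q$ is needed to reach $z$, so $C_\Gamma$ maps to $Z$. A second fibre is then needed to join $C_\Lambda$ to $C_\Gamma$, contradicting $D_\infty\cdot A=1$.

By \eqref{eq:balancing} and the nefness of $D_\infty$, every connected component of $f^{-1}(D_\infty)$ contains $x_1$. Since $C_\Lambda$ is not contained in $f^{-1}(D_\infty)$, this set lies over the point $\Lambda\cap\ell_1$. So $C_\Gamma$ maps to $Z$, and the image of $f$ contains no fibre over any other point. Hence the image of $C_\Lambda$ passes through $z$ and meets $Z$, and it must be $\tilde\Lambda$. The degree leaves no room for fibres, and stability excludes contracted components. This proves the claim.

This stable map has a logarithmic enhancement, with slope one along $D_0$ at the node. So $M$ is finite and nonempty. Its dimension equals its virtual dimension, and therefore $N^A_{p_1p_20}(X)>0$.

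\subsection{The structure constant of the blowup}

Let $X'$ be the blowup of $Z$, and $A'$ the class corresponding to $A$. The strict transforms of $D_0$ and $q^{-1}(\Gamma)$ cut the exceptional surface $E\simeq\mathbb F_1$ in disjoint sections $\sigma_+$ and $\sigma_-$, of self-intersection $+1$ and $-1$ respectively. The curve $\tilde\Lambda$ is transverse to both $D_0$ and $q^{-1}(\Gamma)$. So its strict transform $\tilde\Lambda'$ is disjoint from the strict transform $D'_0$, and it meets $E$ in a single point outside $\sigma_+\cup\sigma_-$.

A point of $M'$ would stabilize to a point of $M$. Its image would therefore be a connected cycle $\tilde\Lambda'+R$, with $R$ nonzero, effective and supported in $E$. Balancing gives $D'_0\cdot A'=0$, so $R\cdot\sigma_+=0$ on $E$. This forces $R$ to be supported on $\sigma_-$, which does not meet $\tilde\Lambda'$. Hence $M'$ is empty, and $N^{A'}_{p_1p_20}(X')=0$.\qed

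\begin{thebibliography}{AKMW}

\bibitem[ACGS]{ACGS} D.~Abramovich, Q.~Chen, M.~Gross and B.~Siebert, \emph{Punctured logarithmic maps}, arXiv:2009.07720.

\bibitem[AKMW]{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki and J.~W{\l}odarczyk, \emph{Torification and factorization of birational maps}, J. Amer. Math. Soc. \textbf{15} (2002), 531--572.

\bibitem[AMW]{AMW} D.~Abramovich, S.~Marcus and J.~Wise, \emph{Comparison theorems for Gromov--Witten invariants of smooth pairs and of degenerations}, Ann. Inst. Fourier \textbf{64} (2014).

\bibitem[AW]{AW} D.~Abramovich and J.~Wise, \emph{Birational invariance in logarithmic Gromov--Witten theory}, Compos. Math. \textbf{154} (2018).

\bibitem[BH]{BH} S.~Bai and S.~Haney, \emph{On intrinsic homological mirror symmetry for toric degenerations}, arXiv:2609.21720.

\bibitem[Bu]{Bu} N.~Budur, \emph{Loops and mirrors}, arXiv:2611.14110.

\bibitem[Co]{Co} K.~Costello, \emph{Higher genus Gromov--Witten invariants as genus zero invariants of symmetric products}, Ann. of Math. \textbf{164} (2006).

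\bibitem[Go]{Go} E.~Goncharov, \emph{Mirrors to toric degenerations via intrinsic mirror symmetry}, arXiv:2608.07381.

\bibitem[GS13]{GS13} M.~Gross and B.~Siebert, \emph{Logarithmic Gromov--Witten invariants}, J. Amer. Math. Soc. \textbf{26} (2013).

\bibitem[GS]{GS} M.~Gross and B.~Siebert, \emph{Intrinsic mirror symmetry}, arXiv:1909.07649.

\bibitem[GLP]{GLP} M.~Gualtieri, S.~Li and B.~Pym, \emph{The Stokes groupoids}, J. Reine Angew. Math. \textbf{739} (2018).

\bibitem[HR]{HR} J.~Hall and D.~Rydh, \emph{Coherent Tannaka duality and algebraicity of Hom-stacks}, Algebra Number Theory \textbf{13} (2019), 1633--1675.

\bibitem[HLP]{HLP} D.~Halpern-Leistner and A.~Preygel, \emph{Mapping stacks and categorical notions of properness}, Compos. Math. \textbf{159} (2023).

\bibitem[J1]{J1} S.~Johnston, \emph{Comparison of non-archimedean and logarithmic mirror constructions via the Frobenius structure theorem}, arXiv:2204.00940.

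\bibitem[J2]{J2} S.~Johnston, \emph{Birational invariance in punctured log Gromov--Witten theory}, arXiv:2210.06079.

\bibitem[KWY]{KWY} S.~Keel, L.~White and T.~Y.~Yu, \emph{Log Calabi--Yau mirror symmetry and non-archimedean disks}, arXiv:2411.04067.

\bibitem[KY]{KY} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus}, Ann. of Math. \textbf{198} (2023).

\bibitem[Kh1]{Kh1} A.~A.~Khan, \emph{Virtual fundamental classes of derived stacks I} (also titled \emph{Intersection theory on derived stacks}), arXiv:1909.01332.

\bibitem[Kh2]{Kh2} A.~A.~Khan, \emph{Equivariant homology of stacks}, arXiv:2504.03370.

\bibitem[W{\l}]{Wl} J.~W{\l}odarczyk, \emph{Toroidal varieties and the weak factorization theorem}, Invent. Math. \textbf{154} (2003).

\end{thebibliography}

\end{document}
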